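\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}
\title[Degree counting without the shadow system]{Degree counting for the $SU(3)$ Toda system without the shadow system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Lin, Wei and Yang for the Leray--Schauder degree of the $SU(3)$ Toda system with $\rho_1\in(0,4\pi)\cup(4\pi,8\pi)$ and $\rho_2\notin4\pi\mathbb N$. We first cut off the parameter $\rho_1$ on a large ball of the function space. The system can then be deformed to a triangular one, whose degree is read off from the Chen--Lin formula for a single equation. No bubbling solution has to be constructed.
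\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemann surface of area one, $h_1,h_2$ are positive $C^1$ functions on $M$, and $\rho_1,\rho_2>0$. Our subject is the $SU(3)$ Toda system
\begin{equation}\label{toda}
\left\{\begin{aligned}
&\Delta u_1+2\rho_1\Big(\frac{h_1e^{u_1}}{\int_Mh_1e^{u_1}}-1\Big)-\rho_2\Big(\frac{h_2e^{u_2}}{\int_Mh_2e^{u_2}}-1\Big)=0,\\
&\Delta u_2-\rho_1\Big(\frac{h_1e^{u_1}}{\int_Mh_1e^{u_1}}-1\Big)+2\rho_2\Big(\frac{h_2e^{u_2}}{\int_Mh_2e^{u_2}}-1\Big)=0,
\end{aligned}\right.
\end{equation}
where $u_1,u_2$ belong to $\mathring H^1=\{u\in H^1(M):\int_Mu=0\}$. The system comes from non-abelian Chern--Simons theory and from the geometry of holomorphic curves in $\mathbb{CP}^2$; see \cite{jlw,y}.

Let $G_p=G(\cdot,p)$ be the Green function, so that $-\Delta G_p=\delta_p-1$ and $\int_MG_p=0$. For a finite measure $\mu$, and for a function $f\geq0$ with positive integral, put
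\[
G*\mu=\int_MG(\cdot,y)\,d\mu(y),\qquad K(f)=\frac{G*f}{\int_Mf}.
\]
The linear substitution $u_1=2v_1-v_2$, $u_2=2v_2-v_1$ turns \eqref{toda} into
\begin{equation}\label{fixed}
v_1=\rho_1K(h_1e^{2v_1-v_2}),\qquad v_2=\rho_2K(h_2e^{2v_2-v_1}).
\end{equation}
By the degree of an equation $v=T(v)$ with bounded solution set, we mean the Leray--Schauder degree of $I-T$ on a large ball. It is invariant under linear changes of the unknown.

The scalar counterpart of \eqref{fixed} is the mean field equation. A priori bounds for it are due to Brezis and Merle \cite{bm}, Li and Shafrir \cite{ls} and Li \cite{l}, and, in the presence of singular sources, to Bartolucci and Tarantello \cite{bt}. Its degree was computed by Chen and Lin. To state the two cases we need, let $\chi(M)$ be the Euler characteristic and define $b_k$ by
\[
(1-x)^{\chi(M)-1}=\sum_{k\geq0}b_kx^k,\qquad b_{-1}=0.
\]
Thus $b_k=\binom{k-\chi(M)}{k}$, and in particular $b_0=1$ and $b_1=1-\chi(M)$.

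\begin{theoremA}[\cite{cl1,cl2}]
Let $h$ be a positive $C^1$ function, $p\in M$, and $\rho\in(4k\pi,4(k+1)\pi)$ with $k\geq0$. The equations
\[
v=\rho K(he^{2v})\qquad\text{and}\qquad v=\rho K(he^{2v-4\pi G_p})
\]
have bounded solution sets, and their degrees are $b_k$ and $b_k+b_{k-1}$ respectively.
\end{theoremA}

In the usual normalization, $2v$ solves the mean field equation with parameter $2\rho$, with no source in the first case and with one source of strength $1$ in the second.

For the system, Jost, Lin and Wang \cite{jlw} found the possible local masses at a blow-up point, and Malchiodi and Ruiz \cite{mr} studied the parity of the degree. Lin, Wei and Yang then obtained the following two results \cite[Theorems 1.1 and 1.6]{lwy}. The purpose of this paper is to prove them by a much shorter route.

\begin{theorem}\label{th:bound}
Let $\rho_1\in(0,4\pi)\cup(4\pi,8\pi)$ and $\rho_2\notin4\pi\mathbb N$. Then the solutions of \eqref{toda} are bounded in $C^1(M)\times C^1(M)$.
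\end{theorem}

\begin{theorem}\label{th:degree}
Let $\rho_2\in(4k\pi,4(k+1)\pi)$ with $k\geq0$. The degree of \eqref{toda} is
\[
d_{\rho_1,\rho_2}=
\begin{cases}
b_k,&\rho_1\in(0,4\pi),\\
b_k-\chi(M)(b_k+b_{k-1}),&\rho_1\in(4\pi,8\pi).
\end{cases}
\]
\end{theorem}

Since $b_k\geq1$ when $\chi(M)\leq0$, existence follows at once.

\begin{corollary}
If $\chi(M)\leq0$, then \eqref{toda} is solvable for all parameters in Theorem \ref{th:bound}.
\end{corollary}

The proof in \cite{lwy} shows that solutions which blow up as $\rho_1\to4\pi$ converge to solutions of a \emph{shadow system}. It makes the latter non-degenerate by transversality, builds bubbling solutions near each of them, shows that there are no others, and computes their indices. This method was extended to the other systems of rank two in \cite{llwy} and to simple singular sources in \cite{llyz}. Recently Lee, Li, Wei, Yang and Zhang computed the degree for all non-critical parameters \cite{llwyz1}, and also with singular sources \cite{llwyz2}; see \cite{hwz} for surfaces with boundary. The formula of \cite{llwyz1} contains Theorem \ref{th:degree}. Its proof again rests on non-degenerate shadow solutions and on local index computations for bubbling solutions.

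Our proof uses none of these steps. One would like to delete $v_2$ from the first equation of \eqref{fixed}, which makes the system triangular. This cannot be done directly: for $\rho_1>4\pi$ it changes the degree by $\chi(M)b_{k-1}$. We therefore begin by multiplying $\rho_1$ by a cut-off function of $\|v_1\|$ that vanishes on a large ball. This leaves the degree unchanged, and afterwards every solution has either $v_1=0$ or $v_1$ very large. In the latter case $v_1$ is close to some $4\pi G_p$. So the second equation is always one of the two equations in Theorem A, or a small perturbation of the singular one. Now $v_2$ can be deleted from the first equation, and for $\rho_1\in(4j\pi,4(j+1)\pi)$, $j\in\{0,1\}$, we obtain
\begin{equation}\label{count}
d_{\rho_1,\rho_2}=1\cdot b_k+(b_j-1)(b_k+b_{k-1}).
\end{equation}
The two terms count the solutions with $v_1=0$ and those with $v_1$ large.

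The analytic results we quote are Theorem A, the Brezis--Merle inequality, and the classical blow-up results stated in Section 2 as Theorems B and C. The proof in \cite{lwy} relies on these too, and we use nothing that is proved there. We do not recover the description of individual bubbling solutions in \cite[Theorems 1.3 and 1.4]{lwy}, which served there as the tool for Theorem \ref{th:degree}.

Several ideas are borrowed. The homotopy that deletes $v_2$ is modelled on the one applied to the shadow system in \cite[Section 6]{lwy}. Tying a parameter to the norm of the unknown is an old device in bifurcation theory; compare \cite{i,r}. The concentration argument in Lemma \ref{le:second} follows \cite{cos,bam}, in a form close to that in \cite[Section 2]{llwyz1}. The new point is that the cut-off allows the Toda system itself to be decoupled.

Section 2 contains the a priori estimates and the proof of Theorem \ref{th:bound}. Theorem \ref{th:degree} is proved in Section 3. It uses a standard product formula for the degree, whose proof is included in Section 4.

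\section{A priori estimates}

From now on we fix $\rho_1\in(0,4\pi)\cup(4\pi,8\pi)$ and $\rho_2\in(4k\pi,4(k+1)\pi)$. We work in
\[
X=\Big\{v\in C^1(M):\int_Mv=0\Big\},
\]
with the $C^1$ norm $\|\cdot\|$ and open balls $B_r$ centered at $0$. The operator $f\mapsto G*f$ is bounded from $L^3$ to $W^{2,3}$, which embeds compactly in $C^1$. Together with the Moser--Trudinger inequality, this shows that the nonlinear maps in \eqref{fixed} and in Theorem A are compact maps from $\mathring H^1$ into $X$. By the commutativity property of the fixed point index \cite{gd}, their degrees in $\mathring H^1$ and in $X$ agree. We write $\deg(\Phi,U)$ for the degree of $\Phi$ on $U$ at the value $0$.

We recall two results on blow-up. The first is for the scalar equation on $M$.

\begin{theoremB}[\cite{l}; see also \cite{bm,ls}]
Let $\log H_n$ be bounded in $C^1(M)$, let $\lambda_n\geq0$ be bounded, and let $v_n=\lambda_nK(H_ne^{2v_n})$ with $\|v_n\|\to\infty$. Then there are $m\geq1$ points $p_1,\dots,p_m$ such that, along a subsequence, $\lambda_n\to4m\pi$ and $v_n\to4\pi\sum_lG_{p_l}$ locally uniformly away from these points.
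\end{theoremB}

The second gives the local masses. Part (i) is due to Li \cite{l} for $\alpha=0$ and to Bartolucci and Tarantello \cite{bt} for $\alpha>0$. Part (ii) is due to Jost, Lin and Wang \cite{jlw}; see also \cite{lwz}.

\begin{theoremC}
Let $D\subset\mathbb R^2$ be a closed disk centered at $0$, and let $V_{in}$ converge in $C^1(D)$ to positive functions. Let $w_{in}$ have bounded oscillation on $\partial D$ and be bounded above on compact subsets of $D\setminus\{0\}$, uniformly in $n$. Assume that the functions $f_{in}$ below are bounded in $L^1(D)$ and converge weakly to measures with mass $\sigma_i$ at $0$.
\begin{enumerate}
\item[(i)] If $f_{2n}=|x|^{2\alpha}V_{2n}e^{w_{2n}}$ with $\alpha\in\{0,1\}$, and $-\Delta w_{2n}=2f_{2n}$, then $\sigma_2$ is $0$ or $4\pi(1+\alpha)$.
\item[(ii)] If $f_{in}=V_{in}e^{w_{in}}$, $-\Delta w_{1n}=2f_{1n}-f_{2n}$ and $-\Delta w_{2n}=2f_{2n}-f_{1n}$, then $(\sigma_1,\sigma_2)$ is one of
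\[
(0,0),\ (4\pi,0),\ (0,4\pi),\ (4\pi,8\pi),\ (8\pi,4\pi),\ (8\pi,8\pi).
\]
\end{enumerate}
\end{theoremC}

For $v_1\in X$ or $v_1=4\pi G_p$, define $\Psi_{v_1}:X\to X$ by
\[
\Psi_{v_1}(v_2)=v_2-\rho_2K(h_2e^{2v_2-v_1}).
\]
Our first lemma bounds $v_2$, even when the first parameter passes through $4\pi$.

\begin{lemma}\label{le:second}
There is $R>0$ such that $\Psi_{v_1}(v_2)=0$ implies $\|v_2\|<R$ in each of the following cases:
\begin{enumerate}
\item[(a)] $v_1=\lambda K(h_1e^{2v_1-v_2})$ for some $\lambda\in[0,\rho_1]$;
\item[(b)] $v_1=4\pi G_p$ for some $p\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda=0$ in (a), then $v_1=0$ and Theorem A applies. So if the lemma fails, there are solutions $(v_{1n},v_{2n})$ with $\|v_{2n}\|\to\infty$ that satisfy either (a) with a convergent sequence $\lambda_n\in(0,\rho_1]$, or (b) with $p_n\to p$. Write $v_{in}=G*\mu_{in}$, where
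\[
\mu_{2n}=\frac{\rho_2h_2e^{2v_{2n}-v_{1n}}}{I_{2n}},\qquad I_{2n}=\int_Mh_2e^{2v_{2n}-v_{1n}}.
\]
In case (a), $\mu_{1n}=\lambda_nh_1e^{2v_{1n}-v_{2n}}/I_{1n}$ is the analogous density of mass $\lambda_n$. In case (b), $\mu_{1n}=4\pi\delta_{p_n}$. Along a subsequence, $\mu_{in}\rightharpoonup\mu_i$ as measures, and $v_{in}\to G*\mu_i$ in $L^1$ and almost everywhere. Put
\[
\sigma_i(q)=\mu_i(\{q\}),\qquad S_i=\{q\in M:\sigma_i(q)\geq2\pi\}.
\]
The sets $S_i$ are finite.

\smallskip
\noindent\emph{Step 1: $v_{in}$ is locally bounded on $M\setminus S_i$, and $S_2\neq\emptyset$.}
The $v_{in}$ are bounded below because $G$ is, and $I_{in}\geq\min h_i$ by Jensen's inequality. Hence
\begin{equation}\label{density}
\mu_{in}\leq Ce^{2v_{in}}/I_{in}\leq C'e^{2v_{in}}.
\end{equation}
Here we leave aside $i=1$ in case (b), where the local bound is obvious. If $q\notin S_i$, then for large $n$ the mass of $\mu_{in}$ on a small ball about $q$ is at most some $m<2\pi$. The Brezis--Merle inequality \cite[Theorem 1]{bm} then bounds $e^{2v_{in}}$ in $L^s$ near $q$ for $1<s<2\pi/m$. By \eqref{density}, $\mu_{in}$ is bounded in $L^s$ there, so $v_{in}=G*\mu_{in}$ is bounded near $q$.

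If $S_2$ were empty, \eqref{density} would bound $\mu_{2n}$ in $L^\infty(M)$, and hence $v_{2n}$ in $X$. Thus $S_2\neq\emptyset$.

\smallskip
\noindent\emph{Step 2: at every $q\in S_2$,}
\begin{equation}\label{masses}
(\sigma_1(q),\sigma_2(q))\in\{(0,4\pi),\ (4\pi,8\pi)\}.
\end{equation}
Take an isothermal disk $D$ centered at $q$ that contains no other point of $S_1\cup S_2$. Write $g=e^{\varphi}|dx|^2$, and let $\eta$ be a smooth function on $D$ whose Euclidean Laplacian is $e^\varphi$. The functions $\tilde v_{in}=v_{in}-\mu_{in}(M)\eta$ satisfy $-\Delta\tilde v_{in}=f_{in}:=e^{\varphi}\mu_{in}$ in the Euclidean metric.

In case (a), apply Theorem C(ii) to
\[
w_{1n}=2\tilde v_{1n}-\tilde v_{2n}+\log\frac{\lambda_n}{I_{1n}},\qquad
w_{2n}=2\tilde v_{2n}-\tilde v_{1n}+\log\frac{\rho_2}{I_{2n}}.
\]
Its hypotheses hold by Step 1, since the added constants are bounded above. As $\sigma_1(q)\leq\rho_1<8\pi$ and $\sigma_2(q)>0$, we get \eqref{masses}.

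In case (b), apply Theorem C(i) to $w_{2n}=2\tilde v_{2n}+\log(\rho_2/I_{2n})$. If $q\neq p$, then $\sigma_1(q)=0$ and we take $\alpha=0$. If $q=p$, then $\sigma_1(q)=4\pi$, and we translate the coordinate so that $p_n$ is the origin. On a slightly smaller disk, $e^{-4\pi G_{p_n}}$ is then $|x|^2$ times a function that converges in $C^1$ to a positive limit, so we take $\alpha=1$. Again we get \eqref{masses}.

\smallskip
\noindent\emph{Step 3: concentration.}
Fix $q\in S_2$ and put $u=2G*\mu_2-G*\mu_1$. In a coordinate centered at $q$, the mean of $-\log|x-y|$ over $|x|<\varepsilon$ is $-\log\max\{\varepsilon,|y|\}+O(1)$. By dominated convergence, the mean of $u$ over this disk is $(\beta+o(1))\log(1/\varepsilon)$ as $\varepsilon\to0$, where
\[
\beta=\frac{2\sigma_2(q)-\sigma_1(q)}{2\pi}\geq4
\]
by \eqref{masses}. Jensen's inequality gives $\int_{|x|<\varepsilon}e^u\,dx\geq\varepsilon^{2-\beta+o(1)}\to\infty$. So $e^u\notin L^1(M)$, and $I_{2n}\to\infty$ by Fatou's lemma. By \eqref{density} and Step 1, $\mu_{2n}\to0$ locally uniformly on $M\setminus S_2$. Therefore
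\[
\rho_2=\sum_{q\in S_2}\sigma_2(q)\in4\pi\mathbb N,
\]
a contradiction.
\end{proof}

We fix this $R$. The next lemma describes the second equation when $v_1$ is a large solution of the first.

\begin{lemma}\label{le:large}
There is $r>0$ with the following property. If $v_1\in X$ satisfies $\|v_1\|\geq r$ and
\begin{equation}\label{first}
v_1=\lambda K(h_1e^{2v_1-y})\quad\text{for some }\lambda\in[0,\rho_1]\text{ and }y\in\overline B_R,
\end{equation}
then
\begin{enumerate}
\item[(i)] $\lambda\neq\rho_1$;
\item[(ii)] $\Psi_{v_1}$ has no zero on $\partial B_R$, and $\deg(\Psi_{v_1},B_R)=b_k+b_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are solutions $(v_{1n},\lambda_n,y_n)$ of \eqref{first} with $\|v_{1n}\|\to\infty$, each of which violates (i) or (ii). Apply Theorem B with $H_n=h_1e^{-y_n}$. Since $\rho_1<8\pi$, along a subsequence we have $\lambda_n\to4\pi$ and $v_{1n}\to4\pi G_p$ almost everywhere, for some $p$. As $\rho_1\neq4\pi$, (i) holds for large $n$.

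The $v_{1n}$ are bounded below, so $e^{-v_{1n}}\to e^{-4\pi G_p}$ in $L^3$ by dominated convergence. For $v_2\in\overline B_R$, the function $h_2e^{2v_2}$ lies between two fixed positive constants. Hence $\Psi_{v_{1n}}\to\Psi_{4\pi G_p}$ uniformly on $\overline B_R$. By Lemma \ref{le:second}(b), all zeros of the limit map lie in $B_R$, and by Theorem A its degree there is $b_k+b_{k-1}$. Being a compact perturbation of the identity, the limit map is bounded away from zero on $\partial B_R$. So (ii) also holds for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Let $(v_1,v_2)$ solve \eqref{fixed}. Lemma \ref{le:second}(a) gives $\|v_2\|<R$. Then Lemma \ref{le:large}(i), with $y=v_2$ and $\lambda=\rho_1$, gives $\|v_1\|<r$.
\end{proof}

\section{Deformation and the proof of Theorem \ref{th:degree}}

We need the product formula for triangular maps. It is a version of the classical index formula for fiber-preserving maps \cite[Chapter IV]{j}, and is proved in Section 4.

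\begin{lemma}\label{le:product}
Let $U,V\subset X$ be bounded open sets, and let $\Phi(x,y)=(\phi(x),\psi(x,y))$ be a compact perturbation of the identity on $\overline U\times\overline V$. Suppose that $\phi\neq0$ on $\partial U$, and that for every zero $x$ of $\phi$,
\begin{equation}\label{fiber}
\psi(x,\cdot)\neq0\ \text{on }\partial V\qquad\text{and}\qquad\deg(\psi(x,\cdot),V)=m,
\end{equation}
where $m$ does not depend on $x$. Then $\deg(\Phi,U\times V)=m\deg(\phi,U)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:degree}]
Let $R$ and $r$ be as in Section 2. Choose a continuous function $\theta:X\to[0,1]$ with $\theta=0$ on $\overline B_r$ and $\theta=1$ outside $B_{2r}$. For $s,t\in[0,1]$, set
\begin{gather*}
\lambda_s(v_1)=\rho_1\big(1-s+s\theta(v_1)\big),\\
\Phi_{s,t}(v_1,v_2)=\Big(v_1-\lambda_s(v_1)K(h_1e^{2v_1-tv_2}),\ \Psi_{v_1}(v_2)\Big).
\end{gather*}
This is a homotopy of compact perturbations of the identity on the closure of $\Omega=B_{2r}\times B_R$. The zeros of $\Phi_{0,1}$ are the solutions of \eqref{fixed}, and they all lie in $\Omega$. Thus $d_{\rho_1,\rho_2}=\deg(\Phi_{0,1},\Omega)$.

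\smallskip
\noindent\emph{Step 1: the deformation.}
We move $(s,t)$ from $(0,1)$ to $(1,1)$ and then to $(1,0)$, along two segments. Let $(v_1,v_2)\in\overline\Omega$ be a zero of $\Phi_{s,t}$ on this path. Then $v_1$ solves \eqref{first} with $\lambda=\lambda_s(v_1)$ and $y=tv_2$. If $\|v_1\|=2r$, then $\lambda=\rho_1$, which Lemma \ref{le:large}(i) excludes. To see that $\|v_2\|<R$, there are three cases.
\begin{itemize}
\item If $t=1$, apply Lemma \ref{le:second}(a).
\item If $s=1$ and $\|v_1\|\leq r$, then $\lambda=0$ and $v_1=0$, so Lemma \ref{le:second}(a) applies again.
\item If $s=1$ and $\|v_1\|>r$, apply Lemma \ref{le:large}(ii).
\end{itemize}
Hence no zero lies on $\partial\Omega$, and $d_{\rho_1,\rho_2}=\deg(\Phi_{1,0},\Omega)$.

\smallskip
\noindent\emph{Step 2: the triangular system.}
We have $\Phi_{1,0}(v_1,v_2)=(\phi_1(v_1),\Psi_{v_1}(v_2))$, where
\[
\phi_s(v)=v-\lambda_s(v)K(h_1e^{2v}).
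\]
Let $j\in\{0,1\}$ be such that $\rho_1\in(4j\pi,4(j+1)\pi)$. By Lemma \ref{le:large}(i) with $y=0$, no $\phi_s$ vanishes on $\partial B_{2r}$, and all zeros of $\phi_0$ lie in $B_r$. Theorem A therefore gives
\[
\deg(\phi_1,B_{2r})=\deg(\phi_0,B_{2r})=b_j.
\]
On $\overline B_r$ the map $\phi_1$ is the identity. So, with $A=B_{2r}\setminus\overline B_r$,
\[
\deg(\phi_1,B_r)=1,\qquad\deg(\phi_1,A)=b_j-1.
\]
The only zero of $\phi_1$ in $B_r$ is $0$, and $\deg(\Psi_0,B_R)=b_k$ by Lemma \ref{le:second}(a) and Theorem A. For each zero $v_1$ of $\phi_1$ in $A$, Lemma \ref{le:large}(ii) gives $\deg(\Psi_{v_1},B_R)=b_k+b_{k-1}$. Applying Lemma \ref{le:product} on $B_r\times B_R$ and on $A\times B_R$, and adding, we obtain
\[
d_{\rho_1,\rho_2}=b_k+(b_j-1)(b_k+b_{k-1}).
\]
This is \eqref{count}. Since $b_0-1=0$ and $b_1-1=-\chi(M)$, the theorem follows.
\end{proof}

\section{Proof of Lemma \ref{le:product}}

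The set of $x\in U$ satisfying \eqref{fiber} is open. Indeed, its first condition is open by compactness of $(x,y)\mapsto y-\psi(x,y)$, and the degree is then locally constant by homotopy invariance. The zeros of $\phi$ form a compact subset of this set. By excision we may shrink $U$ and assume that \eqref{fiber} holds for all $x\in\overline U$.

Now a sufficiently small compact perturbation of $\phi$ changes neither $\deg(\phi,U)$ nor $\deg(\Phi,U\times V)$. Approximate $I-\phi$ uniformly by a map with values in a finite-dimensional subspace $E$, so that all zeros of the new $\phi$ lie in $E$. By the theorems of Weierstrass, Sard and Tietze, a further small $E$-valued correction makes $\phi|_{U\cap E}$ smooth with $0$ as a regular value. We may thus assume that $\phi$ has finitely many zeros $x_1,\dots,x_N$.

Choose disjoint small balls $U_l\subset U$ centered at the $x_l$. By \eqref{fiber}, the homotopy
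\[
\big(\phi(x),\ \psi(x_l+\tau(x-x_l),y)\big),\qquad0\leq\tau\leq1,
\]
has no zero on $\partial(U_l\times V)$. At $\tau=0$ it is the Cartesian product of $\phi$ and $\psi(x_l,\cdot)$. Hence $\deg(\Phi,U_l\times V)=m\deg(\phi,U_l)$, and summing over $l$ proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{bt} D. Bartolucci and G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{bam} L. Battaglia and G. Mancini, \emph{A note on compactness properties of the singular Toda system}, arXiv:1410.4991.

\bibitem{bm} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{cos} D. Chae, H. Ohtsuka and T. Suzuki, \emph{Some existence results for solutions to $SU(3)$ Toda system}, Calc. Var. Partial Differential Equations 24 (2005), 403--429.

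\bibitem{cl1} C.-C. Chen and C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{cl2} C.-C. Chen and C.-S. Lin, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. 68 (2015), 887--947.

\bibitem{gd} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.

\bibitem{hwz} Z. Hu, H. Wang and L. Zhang, \emph{Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary}, arXiv:2612.00743.

\bibitem{i} J. Ize, \emph{Bifurcation theory for Fredholm operators}, Mem. Amer. Math. Soc. 7 (1976), no. 174.

\bibitem{j} B. Jiang, \emph{Lectures on Nielsen Fixed Point Theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{jlw} J. Jost, C.-S. Lin and G. Wang, \emph{Analytic aspects of the Toda system: II. Bubbling behavior and existence of solutions}, Comm. Pure Appl. Math. 59 (2006), 526--558.

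\bibitem{llwyz1} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, \emph{The topological degree of the regular $SU(3)$ Toda system}, arXiv:2611.20013.

\bibitem{llwyz2} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, \emph{Degree counting for singular $SU(3)$ Toda systems}, arXiv:2611.40595.

\bibitem{llwy} Y. Lee, C.-S. Lin, J. Wei and W. Yang, \emph{Degree counting and shadow system for Toda system of rank two: one bubbling}, J. Differential Equations 264 (2018), 4343--4401.

\bibitem{llyz} Y. Lee, C.-S. Lin, W. Yang and L. Zhang, \emph{Degree counting for Toda system with simple singularity: one point blow up}, arXiv:1707.07156.

\bibitem{l} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{ls} Y. Y. Li and I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

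\bibitem{lwy} C.-S. Lin, J. Wei and W. Yang, \emph{Degree counting and shadow system for $SU(3)$ Toda system: one bubbling}, arXiv:1408.5802.

\bibitem{lwz} C.-S. Lin, J. Wei and L. Zhang, \emph{Classification of blowup limits for $SU(3)$ singular Toda systems}, Anal. PDE 8 (2015), 807--837.

\bibitem{mr} A. Malchiodi and D. Ruiz, \emph{On the Leray--Schauder degree of the Toda system on compact surfaces}, arXiv:1311.7375.

\bibitem{r} P. H. Rabinowitz, \emph{On bifurcation from infinity}, J. Differential Equations 14 (1973), 462--475.

\bibitem{y} Y. Yang, \emph{Solitons in Field Theory and Nonlinear Analysis}, Springer, 2001.

\end{thebibliography}
\end{document}
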